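\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[left=3cm, right=3cm, bottom=4cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maintheoremb}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}[lemma]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}

\title{Complexity of interval translation mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of itineraries of length $n$ of an interval exchange grows at most linearly. An old question asks whether this remains true when the translated intervals are allowed to overlap. We prove that it does on the attractor: for every translation mapping of $d$ intervals, the attractor has complexity at most $C_dn$. On the whole interval it does not, and the optimal exponent is $d-1$. Both results come from coding the orbits by their transition times between finitely many sets. As an application, no interval translation mapping has a non-trivial mixing measure.
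\end{abstract}

\maketitle

\noindent Keywords: Interval translation mappings, Word complexity, Polynomial entropy, Generalized entropy.

\medskip
\noindent 2020 Mathematics subject classification: 37E05, 37B10, 37B40.

\section{Introduction}

Systems with zero topological entropy can still be compared by how fast their number of distinguishable orbits grows. The polynomial entropy of J. P. Marco \cite{Ma13} records the exponent of this growth, and the generalized entropy of J. Correa and E. Pujals \cite{CoPu21} records its full order. For a subshift, both are read from the complexity function, which counts the words of length $n$. Interval exchanges are the basic examples with slow growth: an exchange of $d$ intervals has at most $(d-1)n+1$ such words.

M. Boshernitzan and I. Kornfeld introduced interval translation mappings in \cite{BoKo95} by dropping the requirement that the translated intervals be disjoint. Such a map is of finite type if the successive images of the interval stabilize, and then it reduces to an interval exchange. They also found the first map of infinite type, whose orbits accumulate on a Cantor set. J. Schmeling and S. Troubetzkoy studied the structure of the attractor in \cite{ScTr00}, and J. Buzzi and P. Hubert bounded the number of non-atomic ergodic measures in \cite{BuHu04}. H. Bruin and S. Troubetzkoy \cite{BrTr03} constructed a renormalizable family with three intervals, which Bruin \cite{Br07} extended to any number of intervals.

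The complexity of these maps has long been known to be at most polynomial. The question of whether it is linear goes back to the work of Boshernitzan and Kornfeld, and is usually attributed to Boshernitzan. The closest result that we know is due to J. Cassaigne and F. Nicolas \cite{CaNi10}, who proved a linear bound for the subshifts that describe the attractors of the Bruin-Troubetzkoy family. Their proof uses the explicit substitutions of that family. The question can be asked for the attractor or for the whole interval, and we answer it in both cases.

Our method comes from the study of wandering dynamics. L. Hauseux and F. Le Roux \cite{HaRo19} computed polynomial entropy by coding each orbit with its visits to a finite family of wandering sets. J. Correa and H. de Paula \cite{CoPa22} extended this coding and applied it to Morse-Smale diffeomorphisms of surfaces. There, an orbit makes a bounded number of visits, and each transition time that can be chosen freely contributes a factor $n$. We use the same count, with sets that are wandering only up to a time comparable with $n$.

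Unless stated otherwise, intervals are of the form $[a,b)$. Let $I=[b_0,b_d)$ be divided into the intervals $I_i=[b_{i-1},b_i)$, $1\leq i\leq d$. A \emph{translation mapping of $d$ intervals} is a map $T:I\to I$ such that $T(x)=x+\gamma_i$ on $I_i$. The cylinder of a word $w=w_0\cdots w_{n-1}$ is
\[[w]=\{x\in I: T^j(x)\in I_{w_j}\text{ for }0\leq j<n\},\]
and $w$ is admissible if $[w]\neq\emptyset$. Let $\Sigma_T$ be the one-sided subshift of the sequences whose prefixes are all admissible. Its attractor is $\Lambda_T=\bigcap_m\sigma^m(\Sigma_T)$, where $\sigma$ is the shift. The complexity functions of $\Sigma_T$ and $\Lambda_T$ are, respectively,
\begin{align*}
P_T(n)&=\#\{w: |w|=n,\ [w]\neq\emptyset\},\\
p_T(n)&=\#\{w: |w|=n,\ [w]\cap T^m(I)\neq\emptyset\text{ for every }m\}.
\end{align*}

\begin{maintheorem}\label{TeoLin}
For every $d$ there is a constant $C_d$ such that every translation mapping $T$ of $d$ intervals satisfies $p_T(n)\leq C_d\,n$ for all $n\geq1$.
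\end{maintheorem}

No minimality, genericity or renormalizability is assumed. The bound applies to every minimal subset of $\Sigma_T$ and to the support of every invariant measure of $\Sigma_T$, since these lie in $\Lambda_T$. It also determines the generalized entropy of the attractor.

\begin{corollary}\label{CorEnt}
If $\Lambda_T$ is infinite, then $o(\sigma|_{\Lambda_T})=[n]$ and $h_{pol}(\sigma|_{\Lambda_T})=1$.
\end{corollary}

The branches may also reverse the orientation. In that case, we read words only along orbits that avoid the endpoints $b_i$, and $p_T(n)$ counts the words that have admissible left extensions of every length.

\begin{corollary}\label{CorFlip}
If $T$ is an isometry on each of $d$ intervals, then $p_T(n)\leq C_{2d}\,n$.
\end{corollary}

The orbits outside the attractor can be much more complex.

\begin{maintheorem}\label{TeoPol}
Let $d\geq2$. Every translation mapping of $d$ intervals satisfies $P_T(n)=O(n^{d-1})$, and there is one for which
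\[\lim_{n\to\infty}\frac{\log P_T(n)}{\log n}=d-1.\]
Hence the largest value of $h_{pol}(\sigma|_{\Sigma_T})$ is $d-1$.
\end{maintheorem}

The upper bound is the usual count of preimages of the discontinuities, and the examples belong to Bruin's family. What we add is that they reach the upper bound. Their orbits pass through a chain of regions on which they are nearly periodic, and the times spent in these regions can be chosen independently, as for the chains of saddles in \cite{CoPa22}. The main step towards theorem \ref{TeoLin} is that this freedom disappears on the attractor.

\setcounter{maintheoremb}{2}
\begin{maintheoremb}
On the attractor, the number of ways to return to a union of $k$ intervals is bounded in terms of $d$ and $k$ only.
\end{maintheoremb}

Subsection \ref{SubCod} contains the precise statement. With it, the argument by which A. Katok \cite{Ka80} showed that interval exchanges are not mixing carries over to our setting.

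\begin{corollary}\label{CorMix}
Every mixing invariant probability measure of an interval translation mapping is the Dirac mass at a fixed point.
\end{corollary}

Our proof gives $C_d=\exp(O(d^4\log d))$, and we have not tried to optimize it. It would be interesting to know whether $C_d$ can be taken linear in $d$.

The remaining sections are arranged in the following way.
\begin{itemize}
\item Section \ref{SecPre} fixes the notation, reduces theorem \ref{TeoLin} to a statement on invariant subsets of $I$, and states theorem \ref{TeoCod} precisely.
\item Section \ref{SecLin} deduces theorem \ref{TeoLin} and the corollaries from theorem \ref{TeoCod}.
\item Section \ref{SecPol} proves theorem \ref{TeoPol}.
\item Section \ref{SecCod} proves theorem \ref{TeoCod}.
\end{itemize}

\section{Preliminaries and Statements}\label{SecPre}

\subsection{Orders of growth and words}\label{SubOrd}

Following \cite{CoPu21}, we write $[a(n)]$ for the class of a non-decreasing sequence up to multiplicative constants. The generalized entropy $o(f)$ is the supremum, over $\e>0$, of the classes of the maximal cardinalities of $(n,\e)$-separated sets. The polynomial entropy $h_{pol}(f)$ is the supremum of their upper polynomial growth exponents.

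Consider a one-sided subshift on $d$ letters, with complexity function $c(n)$ and the usual metric. For small $\e$, the maximal cardinality of an $(n,\e)$-separated set is $c(n+k)$, where $k$ depends only on $\e$. Since $c(n)\leq c(n+k)\leq d^kc(n)$, we have
\[o(\sigma)=[c(n)],\qquad h_{pol}(\sigma)=\limsup_{n\to\infty}\frac{\log c(n)}{\log n}.\]

An integer $q\geq1$ is a period of a word $v$ if $v_{i+q}=v_i$ whenever both letters are defined. We will use the theorem of N. J. Fine and H. S. Wilf \cite{FiWi65} in the following form: if $q$ and $q'$ are periods of $v$ and $|v|\geq q+q'$, then $\gcd(q,q')$ is a period of $v$.

\subsection{Invariant subsets of the interval}

We write $|E|$ for the Lebesgue measure of $E\subset\R$. A non-empty cylinder of length $n$ is an interval on which $T,\dots,T^n$ are translations. For $X\subset I$, let $p_X(n)$ be the number of cylinders of length $n$ that meet $X$. This sequence is non-decreasing.

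Let $T_-$ be the map of $(b_0,b_d]$ given by $T_-(x)=x+\gamma_i$ on $(b_{i-1},b_i]$. The reflection $x\mapsto-x$ conjugates it to a translation mapping of $d$ intervals. If $E$ is a finite union of intervals $[a,b)$, we denote by $E^-$ the union of the corresponding intervals $(a,b]$. This operation commutes with finite unions, finite intersections and translations. Therefore $(T(E))^-=T_-(E^-)$, and the cylinders of $T_-$ are the sets $[w]^-$. We define
\[\Omega=\bigcap_{m\geq0}T^m(I),\qquad \Omega_-=\bigcap_{m\geq0}T_-^m(I^-).\]

\begin{lemma}\label{LemRed}
We have $T(\Omega)=\Omega$, $T_-(\Omega_-)=\Omega_-$ and $p_T(n)\leq p_\Omega(n)+p_{\Omega_-}(n)$, where the last term is computed for $T_-$.
\end{lemma}

\begin{proof}
Clearly $T(\Omega)\subset\Omega$. If $x\in\Omega$, the finite set $T^{-1}(x)$ meets each of the nested sets $T^m(I)$, so it meets $\Omega$. The same argument applies to $T_-$.

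Suppose that the sets $E_m=[w]\cap T^m(I)$ are all non-empty, and take a point in the intersection of their closures. The closure of $E_m$ is $E_m\cup E_m^-$, and both sequences of sets are nested. So this point belongs to all the $E_m$ or to all the $E_m^-$. Thus $[w]$ meets $\Omega$ or $[w]^-$ meets $\Omega_-$.
\end{proof}

\subsection{Coding of orbits}\label{SubCod}

Let $J\subset I$ be a finite union of intervals. The entry time of $x\in I$ is
\[\tau_J(x)=\inf\{t\geq1:T^t(x)\in J\}.\]
When it is finite, the \emph{entry word} $e_J(x)$ is the word of length $\tau_J(x)$ whose cylinder contains $x$. If moreover $x\in J$, we call $e_J(x)$ a \emph{return word}.

\begin{example}
Let $N\geq2$, $I_1=[0,N)$, $I_2=[N,2N-1)$ and $I_3=[2N-1,2N)$, with translations $N$, $1$ and $0$. For $J=I_3$, the entry words of the points of $I_1$ consist of the letter $1$ followed by $j$ copies of the letter $2$, for $0\leq j<N$. So the time spent in $I_2$ takes $N$ different values, although $d=3$. None of these points is in $\Omega=I_3$.
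\end{example}

We can now give the precise form of the third theorem.

\begin{maintheorem}\label{TeoCod}
Let $T$ be a translation mapping of $d$ intervals, let $X\subset I$ satisfy $T(X)=X$, and let $J$ be a union of at most $k$ intervals. Set $R(d,k)=(2d+1)(2d+5k)$. Then:
\begin{enumerate}
\item For every $t$, the points of $X$ have at most $R(d,k)$ different entry words of length $t$.
\item The points of $X\cap J$ have at most $R(d,k)$ different return words, all lengths included.
\end{enumerate}
\end{maintheorem}

\section{Proof of theorem \ref{TeoLin}}\label{SecLin}

In this section we take theorem \ref{TeoCod} for granted. We fix a non-empty set $X$ with $T(X)=X$, and we compare its complexity at two scales, $m$ and $Bm$. Three lemmas are needed.

A non-empty cylinder of length $m$ is \emph{extreme} if it is the leftmost or the rightmost such cylinder in some $I_i$. There are at most $2d$ extreme cylinders of length $m$, and we denote their union by $J_m$. The first lemma says that orbits cannot avoid them for long.

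\begin{lemma}\label{LemHit}
Every $x\in X$ satisfies $\tau_{J_m}(x)\leq p_X(m)$.
\end{lemma}

An orbit may return to $J_m$ very quickly, so we remove the part that is responsible for this. Let $m=2\ell$, let $[v]$ be an extreme cylinder of length $m$, and let $q\leq m$ be the least period of $v$. Denote by $v^\infty$ the sequence of period $q$ that begins with $v$, and by $v'$ its prefix of length $m+q$. We define
\[Y_v=[v]\setminus[v'],\]
which is a union of at most two intervals. These sets play the role of the wandering sets in \cite{HaRo19, CoPa22}.

\begin{lemma}\label{LemWan}
The sets $Y_v$ have the following properties.
\begin{enumerate}
\item $T^j(Y_v)\cap Y_v=\emptyset$ for $1\leq j\leq\ell$.
\item If $x\in[v]$ and $T^t(x)\notin Y_v$ for $0\leq t<n$, then the first $n$ letters of the itinerary of $x$ are those of $v^\infty$.
\end{enumerate}
\end{lemma}

Coding with these sets gives the following inequality. What matters is that the coefficient of $p_X(m)$ does not depend on $B$.

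\begin{lemma}\label{LemRec}
Let $R=R(d,4d)$. For every integer $B\geq1$ and every even $m\geq2$,
\[p_X(Bm)\leq 2dR\,p_X(m)+K\,Bm,\qquad\text{where }K=R\big((2d+1)R+1\big)^{4dB}.\]
\end{lemma}

The theorem follows quickly from these statements.

\begin{proof}[Proof of theorem \ref{TeoLin}]
Choose $B=4dR$. By lemma \ref{LemRec}, for every even $m$,
\[\frac{p_X(Bm)}{Bm}\leq\frac12\,\frac{p_X(m)}{m}+K.\]
Since $p_X(2)\leq d^2\leq K$, induction gives $p_X(m)\leq2Km$ for all $m$ of the form $2B^j$. Given $n\geq1$, there is such an $m$ with $n\leq m\leq Bn$. Hence $p_X(n)\leq2KBn$.

This holds for every translation mapping of $d$ intervals and every $X$ with $T(X)=X$. We apply it to $\Omega$ and, after a reflection, to $\Omega_-$. By lemma \ref{LemRed}, the theorem holds with $C_d=4KB$.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of lemma \ref{LemHit}]
Write $x_t=T^t(x)$ and let $w_t$ be the letter with $x_t\in I_{w_t}$. All the $x_t$ belong to $X$. So there are times $1\leq i<j\leq p_X(m)+1$ such that $x_i$ and $x_j$ lie in the same cylinder of length $m$. With $\eta=x_j-x_i$, we have
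\[w_{j+t}=w_{i+t}\quad\text{and}\quad x_{j+t}=x_{i+t}+\eta\qquad\text{for }0\leq t<m.\]

Suppose that $\eta\geq0$, and let $a_t$ be the distance from $x_t$ to the left endpoint of $I_{w_t}$. Then $a_{j+t}\geq a_{i+t}$ for $0\leq t<m$. Hence the minimum of $a_t$ over $i\leq t<j+m$ is attained at a time $s$ with $i\leq s<j$. For $s\leq t<s+m$ we have $x_t-a_s\in I_{w_t}$, so by induction $T^{t-s}(x_s-a_s)=x_t-a_s$. This means that $x_s$ and the left endpoint of $I_{w_s}$ lie in the same cylinder of length $m$. Thus $x_s\in J_m$, and $1\leq s\leq p_X(m)$.

If $\eta<0$, we let $a_t>0$ be the distance to the right endpoint instead. The same argument gives a time $s$ with $i\leq s<j$ such that $[x_s,x_s+a_s)$ is contained in one cylinder of length $m$. This is the rightmost cylinder of $I_{w_s}$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemWan}]
Suppose that $x$ and $T^j(x)$ belong to $[v]$, with $1\leq j\leq\ell$. Then $j$ is a period of $v$, so $q\leq j$ and $q+j\leq|v|$. By the Fine-Wilf theorem and the minimality of $q$, the number $j$ is a multiple of $q$. The itinerary of $x$ therefore agrees with $v^\infty$ on $m+j\geq m+q$ letters. So $x\in[v']$, which proves (1).

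For (2), observe that a point of $[v]\setminus Y_v$ belongs to $[v']$, and that $T^q([v'])\subset[v]$. By induction, $T^{iq}(x)\in[v']$ whenever $0\leq iq<n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemRec}]
Put $m=2\ell$, $n=Bm$ and $J=J_m$, and let $Y\subset J$ be the union of the sets $Y_v$. Both $J$ and $Y$ are unions of at most $4d$ intervals, so theorem \ref{TeoCod} applies to them with the constant $R$. We count the words of length $n$ of two kinds of points $x\in X$.

\emph{Points with $\tau_Y(x)>n$.} Let $t=\tau_J(x)$, and let $[v]$ be the extreme cylinder that contains $T^t(x)$. We claim that the first $n$ letters of the itinerary of $x$ are those of $e_J(x)\,v^\infty$. This is clear if $t\geq n$, and it follows from lemma \ref{LemWan}(2) if $t<n$. By lemma \ref{LemHit}, we have $t\leq p_X(m)$. So theorem \ref{TeoCod}(1) leaves at most $R\,p_X(m)$ choices for $e_J(x)$, and there are at most $2d$ choices for $v$. These points give at most $2dR\,p_X(m)$ words.

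\emph{Points with $\tau_Y(x)\leq n$.} Define the \emph{excursion} of $y\in X\cap Y$ to be $e_Y(y)$ if $y$ returns to $Y$, and its whole infinite itinerary otherwise. By theorem \ref{TeoCod}(2), there are at most $R$ finite excursions. If $y$ does not return to $Y$, it still returns to $J$ by lemma \ref{LemHit}. By lemma \ref{LemWan}(2), its itinerary is then $e_J(y)\,v^\infty$ for some extreme cylinder $[v]$. As $y\in J$, the word $e_J(y)$ is a return word, so there are at most $2dR$ infinite excursions. In total, there are at most $(2d+1)R$ excursions.

Let $t_1<\dots<t_r$ be the times in $[1,n]$ at which the orbit of $x$ visits $Y$. By lemma \ref{LemWan}(1), each $Y_v$ is visited at most $n/\ell=2B$ times, so $r\leq4dB$. The first $n$ letters of the itinerary of $x$ are determined by $e_Y(x)$ and by the excursions of $T^{t_1}(x),\dots,T^{t_r}(x)$. There are at most $Rn$ choices for the first, and at most $((2d+1)R+1)^{4dB}$ for the list of excursions. These points give at most $Kn$ words.
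\end{proof}

We now turn to the corollaries.

\begin{proof}[Proof of corollary \ref{CorEnt}]
The lower bound is the argument of Morse and Hedlund. If $p_T(n+1)=p_T(n)$ for some $n$, then each word of length $n$ has a unique right extension, and $\Lambda_T$ is finite. So, for $\Lambda_T$ infinite, $n\leq p_T(n)\leq C_dn$. We conclude by subsection \ref{SubOrd}.
\end{proof}

\begin{proof}[Proof of corollary \ref{CorFlip}]
Away from the endpoints, define $\hat T(x,s)=(T(x),sT'(x))$ on $I\times\{\pm1\}$. Use the coordinate $sx$ on the sheet $s$, place the two sheets side by side, and extend $\hat T$ by continuity from the right. We obtain a translation mapping of $2d$ intervals. Every admissible word of $T$ is the projection of exactly two admissible words of $\hat T$. If it has left extensions of every length, then so does one of these two lifts. Hence $p_T(n)\leq p_{\hat T}(n)$.
\end{proof}

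\begin{proof}[Proof of corollary \ref{CorMix}]
We follow \cite{Ka80}. Suppose that $\mu$ is mixing and is not a Dirac mass. By invariance, $\mu(\Omega)=1$. Mixing implies that every Borel set of fixed points of $T^j$ has measure $0$ or $1$. So the periodic points have measure zero and, by Poincar\'e recurrence, $\mu$ has no atoms.

Let $R=R(d,1)$ and let $J$ be an interval with $\mu(J)>0$. The points of $\Omega\cap J$ have at most $R$ return words $u$. For each such $u$, the points of $\Omega\cap J\cap[u]$ have at most $R$ finite return times to the interval $J\cap[u]$. Let $S_J$ be the set of all these times, so that $\#S_J\leq R^2$.

For almost every $y\in J$, there is $t\in S_J$ such that $y$ and $T^t(y)$ both lie in $J\cap[e_J(y)]$. Then $|T^{t+s}(y)-T^s(y)|<|J|$ for $0\leq s<\tau_J(y)$. By Kac's formula
\[\mu(E)=\int_J\sum_{0\leq s<\tau_J(y)}1_E(T^s(y))\,d\mu(y),\]
almost every $x\in I$ satisfies $|T^t(x)-x|<|J|$ for some $t\in S_J$. Therefore, for every interval $Z$,
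\[\mu(Z)-\mu\{x:\operatorname{dist}(x,\partial Z)\leq|J|\}\leq\sum_{t\in S_J}\mu(Z\cap T^{-t}(Z)).\]

Choose a non-periodic point in the support of $\mu$ whose orbit avoids the endpoints $b_i$, and let $J$ run through neighborhoods shrinking to it. Every iterate of $T$ is continuous at this point, so $\min S_J\to\infty$. By mixing, $\mu(Z)\leq R^2\mu(Z)^2$. This fails when $0<\mu(Z)<R^{-2}$, and such an interval exists because $\mu$ has no atoms.
\end{proof}

\section{Proof of theorem \ref{TeoPol}}\label{SecPol}

We first describe the family of \cite{BrTr03, Br07} in convenient coordinates. Given $\lambda\in(0,\infty)^d$, put $|\lambda|=\lambda_1+\dots+\lambda_d$ and divide $I=[0,|\lambda|)$ into consecutive intervals $I_i$ of lengths $\lambda_i$. For $i<d$, the map $T_\lambda$ translates $I_i$ so that its right endpoint goes to $|\lambda|$. It translates $I_d$ so that its left endpoint goes to $0$. The $d$ translations are distinct.

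For an integer $k\geq2$, we define the linear map $\lambda=M_k\lambda'$ by
\[\lambda_1=(k-1)|\lambda'|+\lambda'_{d-1},\qquad \lambda_{i+1}=\lambda'_i\quad(1\leq i\leq d-2),\qquad \lambda_d=\lambda'_{d-1}+\lambda'_d.\]
The next lemma is the renormalization of those papers. We include its proof for completeness.

\begin{lemma}\label{LemRen}
Let $\lambda'\in(0,\infty)^d$, $\lambda=M_k\lambda'$ and $I'=I\setminus I_1$. Up to a translation, the first return map of $T_\lambda$ to $I'$ is $T_{\lambda'}$. The return words of its $d$ intervals are, in order,
\[2,\ \dots,\ d-1,\qquad d\,1^{k},\qquad d\,1^{k-1}.\]
Moreover, for $y\in I'$ and $0\leq a<k$, the point $y-a|I'|$ belongs to $I$, stays in $I_1$ for exactly $a$ iterates, and then arrives at $y$.
\end{lemma}

\begin{proof}
The interval $I'$ has length $\alpha=|\lambda'|$, and $T_\lambda(x)=x+\alpha$ on $I_1$. The last claim follows from $\lambda_1\geq(k-1)\alpha$. The intervals $I_2,\dots,I_{d-1}$ are sent directly to the right end of $I'$. The interval $I_d$ is sent to $[0,\lambda'_{d-1}+\lambda'_d)$. The first part of this image, of length $\lambda'_{d-1}$, enters $I'$ after $k$ further iterates, as $[k\alpha,k\alpha+\lambda'_{d-1})$. This is the right end of $I'$. The second part enters $I'$ after $k-1$ further iterates, as $[\lambda_1,\lambda_1+\lambda'_d)$. This is the left end of $I'$.
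\end{proof}

Fix integers $k_j\geq2$, $j\geq1$. Each $M_k$ induces a continuous map of the closed simplex of non-negative directions into itself. By compactness, there are non-zero vectors $\lambda^j\geq0$ such that $\lambda^{j-1}=M_{k_j}\lambda^j$ for all $j\geq1$. Their first coordinates are positive, and $\lambda^{j-1}_{i+1}\geq\lambda^j_i$ for $i<d$. So all their coordinates are positive.

Let $T=T_{\lambda^0}$. Lemma \ref{LemRen} gives nested intervals $I=I^0\supset I^1\supset\cdots$ such that the first return map to $I^j$ is a copy of $T_{\lambda^j}$. We denote its intervals by $I^j_1,\dots,I^j_d$, so that $I^j=I^{j-1}\setminus I^{j-1}_1$. To bound the return times, we define
\[G_j=1\quad(j\leq0),\qquad G_j=G_{j-1}+k_jG_{j-d+1}\quad(j\geq1).\]
The times spent in $I^0_1,I^1_1,I^2_1,\dots$ can be prescribed independently. This is the analogue of the combinatorial completeness of \cite{CoPa22}, and it gives the following bound.

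\begin{lemma}\label{LemLow}
For every $m\geq1$, we have $P_T((m+1)G_m)\geq k_1\cdots k_m$.
\end{lemma}

\begin{proof}
Let $h^j_i$ be the return time of $I^j_i$ to $I^j$. By lemma \ref{LemRen}, we have $h^j_i=h^{j-1}_{i+1}$ for $i\leq d-2$, and
\[h^j_d\leq h^j_{d-1}=h^{j-1}_d+k_jh^{j-1}_1.\]
By induction, $h^j_i\leq G_{j-d+1+i}$ for $i<d$, and $h^j_d\leq G_j$.

We claim that two points in different intervals $I^j_i$ have different itineraries of length $(j+1)G_j$. This is clear for $j=0$. For $j\geq1$, it follows from the claim for $j-1$, unless the points lie in $I^j_{d-1}$ and $I^j_d$. In that case, after $h^j_d$ iterates, the first is in $I^{j-1}_1$ and the second is in $I^{j-1}\setminus I^{j-1}_1$. So their itineraries differ within $G_j+jG_{j-1}\leq(j+1)G_j$ letters.

Fix $y\in I^m$. To each tuple $a=(a_1,\dots,a_m)$ of integers with $0\leq a_j<k_j$, we associate the point
\[x_a=y-\sum_{j=1}^ma_j|I^j|.\]
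By the last part of lemma \ref{LemRen}, applied at each level, $x_a$ belongs to $I$, and for each $j$ its orbit makes exactly $a_j$ visits to $I^{j-1}_1$ before entering $I^j$. Suppose that $a$ and $a'$ first differ at the index $j$, with $a_j<a'_j$. Consider the time
\[t=\sum_{i\leq j}a_ih_1^{i-1}\leq\sum_{i\leq m}k_iG_{i-d+1}<G_m.\]
Then $T^t(x_a)\in I^j$, while $T^t(x_{a'})\in I^{j-1}_1$. By the claim, the itineraries of $x_a$ and $x_{a'}$ differ within $t+jG_{j-1}\leq(m+1)G_m$ letters.
\end{proof}

\begin{proof}[Proof of theorem \ref{TeoPol}]
We start with the upper bound. We may assume that some $\gamma_r$ is not zero, as otherwise $P_T(n)=d$. The left endpoint of a cylinder of length $n$ reaches one of $b_0,\dots,b_{d-1}$ in fewer than $n$ iterates. It is therefore of the form $b_i-\sum_sm_s\gamma_s$, with integers $0\leq m_s<n$ such that $|\sum_sm_s\gamma_s|<|I|$. Once the other coefficients are chosen, $m_r$ has at most $1+2|I|/|\gamma_r|$ possible values. Hence $P_T(n)=O(n^{d-1})$.

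For the example, take $k_j=(j+1)^{d-1}$ and $C=1+d^{d-1}$. We check by induction that $G_j\leq C^j(j+1)!$ for $j\geq0$. It is enough to see that
\[k_jG_{j-d+1}\leq d^{d-1}C^{j-1}(j+1)!\qquad\text{for }j\geq1.\]
For $j<d$, this holds because $k_j\leq d^{d-1}$. For $j\geq d$, it follows from the inductive hypothesis, since $(j+1)!/(j-d+2)!$ is a product of $d-1$ factors, each at least $(j+1)/d$.

Put $n_m=(m+1)C^m(m+1)!$. By lemma \ref{LemLow}, $P_T(n_m)\geq((m+1)!)^{d-1}$. The three sequences $\log n_m$, $\log n_{m+1}$ and $\log (m+1)!$ are asymptotic to $m\log m$. As $P_T$ is non-decreasing, we obtain $\liminf_n\log P_T(n)/\log n\geq d-1$, which matches the upper bound.
\end{proof}

\section{Proof of theorem \ref{TeoCod}}\label{SecCod}

The proof rests on two lemmas. The first one organizes the points that enter $J$ into finitely many trees of intervals. It adapts the usual construction of the induced map of an interval exchange, and it does not involve $X$.

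\begin{lemma}\label{LemFlo}
There is a partition of $J$ into at most $2d+5k$ intervals with the following property. Suppose that $t=\tau_J(x)$ is finite, and let $A$ be the interval of the partition that contains $T^t(x)$. Then the interval
\[F(x)=A-(T^t(x)-x)\]
is contained in $J$ or in $I\setminus J$, and all its points have the entry word $e_J(x)$.
\end{lemma}

The second lemma limits the branching of these trees along $X$. It says that, near $X$, the branches of $T$ overlap very little. Comparisons of lengths of this kind are familiar in the theory of systems of isometries, see \cite{GaLePa94}.

\begin{lemma}\label{LemOve}
Suppose that $T(X)=X$. If every point of a Borel set $E\subset I$ is at distance less than $\delta$ from $X$, then
\[|E|-|T(E)|\leq2d\delta.\]
\end{lemma}

We first show how the lemmas imply the theorem.

\begin{proof}[Proof of theorem \ref{TeoCod}]
Fix an interval $A$ of the partition, and put $\delta=|A|$. Let $\B$ be the family of the intervals $F(x)$, where $x$ runs over the points of $X$ whose entry into $J$ takes place in $A$. We call them floors. Each floor has a well-defined entry word, and we call its length the height of the floor.

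If $y\in F(x)$, then $F(y)=F(x)$. So distinct floors are disjoint, and $\B$ is finite because they all have length $\delta$. A floor of height $1$ is sent by $T$ onto $A$. If $F(x)$ has height $t\geq2$, with $x\in X$, then it is sent onto $F(T(x))$. This is a floor of height $t-1$, and it is disjoint from $J$.

We say that a floor is \emph{initial} if it is not the image of a floor of height at least $2$. Let $N$ be the number of initial floors, and let $E$ be the union of all the floors. The set $T(E)$ is covered by $A$ and the floors that are not initial. Therefore,
\[|E|-|T(E)|\geq\#\B\,\delta-(\#\B-N+1)\delta=(N-1)\delta.\]
Every floor meets $X$, so lemma \ref{LemOve} applies to $E$ and gives $N\leq2d+1$.

Adding over all the intervals $A$, there are at most $R(d,k)$ initial floors. Going backwards from any floor, we reach an initial one after finitely many steps. So the entry word of every floor is a suffix of the entry word of an initial floor, which proves (1). A floor that meets $J$ is itself initial, which proves (2).
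\end{proof}

\begin{proof}[Proof of lemma \ref{LemFlo}]
Cut the intervals $I_i$ at the endpoints of $J$. This gives a partition $\Q$ of $I$ into at most $d+2k$ intervals, each contained in $J$ or disjoint from it. For each $[a,b)\in\Q$, mark the first point of $T(a),T^2(a),\dots$ that lies in $J$, and the first point of $T_-(b),T_-^2(b),\dots$ that lies in $J^-$, whenever they exist. Cutting the components of $J$ at the marked points, we obtain at most $k+2(d+2k)=2d+5k$ intervals.

Let $x$, $t$ and $A$ be as in the statement. Put $c_j=T^j(x)-x$, and let $Q_j$ be the element of $\Q$ that contains $T^j(x)$. Consider the interval
\[Z=[\alpha,\beta)=\bigcap_{0\leq j<t}(Q_j-c_j).\]
For $j\leq t$, both $T^j|_Z$ and $T_-^j|_{Z^-}$ are the translation by $c_j$. Note that $Q_j$ is disjoint from $J$ for $0<j<t$.

We claim that neither endpoint of $Z+c_t$ is interior to $A$. For some $s<t$, the point $\alpha+c_s$ is the left endpoint of $Q_s$. Its next $t-s-1$ iterates lie in $Q_{s+1},\dots,Q_{t-1}$, hence outside $J$. If $\alpha+c_t$ were interior to $A$, it would be a marked point, contrary to the definition of $A$. In the same way, $\beta+c_{s'}$ is the right endpoint of $Q_{s'}$ for some $s'<t$, and its next $t-s'-1$ iterates under $T_-$ lie outside $J^-$. If $\beta+c_t$ were interior to $A$, it would also be a marked point.

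As $Z+c_t$ meets $A$, the claim shows that it contains $A$. So $F(x)\subset Z\subset Q_0$, and every point of $F(x)$ passes through $Q_0,\dots,Q_{t-1}$ and then enters $A$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemOve}]
Let $U$ be the set of points of $I$ at distance less than $\delta$ from $X$, and take $y\in U$. Since $X=T(X)$, there are an index $i$ and a point $x\in X\cap I_i$ such that $|y-(x+\gamma_i)|<\delta$. If $y\in T(I_i)$, then $y-\gamma_i\in U\cap I_i$, and so $y\in T(U)$. Otherwise, $y$ lies outside the interval $T(I_i)$ and within distance $\delta$ of it. For each $i$, the points with this property form a set of measure at most $2\delta$. Hence
\[|U|\leq|T(U)|+2d\delta.\]
On the other hand, $E\subset U$ and $T$ does not increase the measure of sets, so
\[|T(U)|\leq|T(E)|+|U\setminus E|.\]
Combining the two inequalities gives $|E|\leq|T(E)|+2d\delta$.
\end{proof}

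\end{document}
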